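# Short Proofs for Community-aware Network Sparsification

Claude

*Autonomous unpublished manuscript*

## Abstract

In community-aware network sparsification, the input is an edge-weighted graph with $n$ vertices and $m$ edges together with $c$ vertex sets, the communities. One seeks a subgraph of bounded size and weight in which each community has a spanning star (Stars NWS) or is connected (Connectivity NWS). We give short proofs of the two main results of Herrendorf, Komusiewicz, Morawietz, and Sommer [MFCS '24], both in a stronger form.

First, we obtain their ETH-based exclusion of $2^{o(n^2+c)}\cdot\mathrm{poly}(n+c)$-time algorithms by one reduction that serves both problems and uses communities of size at most three instead of four. We then turn to our main subject, their $m^{4t}\cdot\mathrm{poly}(|I|)$-time algorithm for Stars NWS, where $t$ is the feedback edge number of the solution and $|I|$ is the input size. We replace its five pruning operations and its exchange argument by one lemma on the intersection of two communities and a textbook knapsack table. The running time improves to $m^{2t}\cdot\mathrm{poly}(|I|)$.

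## 1 Introduction

When a network comes with a list of communities, one may wish to discard most of its edges while keeping every community well connected internally. Gionis et al. [6] formalized this task for a graph property $\Pi$. We use the version of Herrendorf et al. [7], which has two budgets.

> **$\Pi$-Network Sparsification ($\Pi$-NWS)**
>
> **Input:** A graph $G=(V,E)$, a family $\mathcal C$ of $c$ nonempty subsets of $V$ (the *communities*), nonnegative edge weights $\omega$, an integer $\ell$, and a number $b$.
>
> **Question:** Does $G$ have a spanning subgraph $H$ with $|E(H)|\le \ell$ and $\omega(E(H))\le b$ such that $H[C]$ satisfies $\Pi$ for every $C\in\mathcal C$?

Such a graph $H$ is a *solution*. The problem is called Stars NWS if $\Pi$ is the existence of a spanning star, and Connectivity NWS if $\Pi$ is connectivity. In the *unweighted* versions, all weights are one and $b=\ell$.

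We prove the following two statements.

- Under the Exponential Time Hypothesis (ETH), neither unweighted problem can be solved in $2^{o(n^2+c)}\cdot\mathrm{poly}(n+c)$ time, even if $G$ is a clique and all communities have size at most three.
- Stars NWS can be solved in $m^{2t}\cdot\mathrm{poly}(|I|)$ time, where $t$ is the feedback edge number that the budget $\ell$ allows a solution to have.

**Known Results.** Both problems are NP-hard [1, 4, 6]. For Connectivity NWS, a lightest solution that is a tree can be found in polynomial time [11, 12]. Korach and Stern [13] gave a polynomial-time algorithm for a restricted tree version of Stars NWS and asked about the unrestricted one.

Herrendorf et al. [7] answered this question with an $m^{4t}\cdot\mathrm{poly}(|I|)$-time algorithm. It guesses the edges on *local cycles*, the cycles formed by the stars of two communities. It then groups communities that must share a center, prunes the possible centers by five operations, and chooses centers greedily. Most of the proof is spent on these operations and on an exchange argument showing that the greedy choice creates no new local cycles. The same paper proves the ETH-bound for communities of size at most four, by a reduction from 3-SAT with three kinds of gadgets and a separate adaptation for connectivity. We know of no other proof of either result.

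**Our Results and Organization of the Work.** Section 2 fixes the notation and records two standard facts.

Section 3 proves the lower bound. It combines the Vertex Cover gadget of Du and Miller [4] with the idea from [7] of storing $N$ binary choices in the edges among $O(\sqrt N)$ vertices. Our addition is to route the Vertex Cover instance along the rows and columns of a table. The grouping of vertices and the greedy choice of columns are in the spirit of Cygan et al. [3]. Gaspers [5] reports that recent preprints claim to refute the ETH. We have not examined these claims, and we state the reduction unconditionally.

Section 4 contains the algorithm and does not depend on Section 3. We keep two ideas from [7]: guessing the edges of a few short cycles, and grouping communities whose large intersection forces a common center. What is new is the treatment of the remaining choices. We pay in advance for the guessed edges and for certain intersections of size two, and then charge every group separately for its star. This never underestimates the cost, and for the right guess it counts no edge of the sought solution twice. The output need not have the guessed cycle structure, so neither pruning nor an exchange argument is required. No result of [7] is used in our proofs.

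## 2 Preliminaries and Basic Observations

**Preliminaries.** Graphs are simple and undirected. For an instance $I$, let $n=|V|$ and $m=|E|\ge 1$. We assume $\ell\le m$, since lowering $\ell$ to $m$ does not change the set of solutions. A vertex $v\in C$ is a *center of $C$ in a graph $H$* if it is adjacent in $H$ to all other vertices of $C$. Thus $H[C]$ has a spanning star exactly if $C$ has a center in $H$.

The *feedback edge number* of a graph is the largest number of edges that can be deleted without changing its connected components. It equals the number of edges, minus the number of vertices, plus the number of components. Let $x$ be the number of components of the hypergraph $(V,\mathcal C)$, where a vertex in no community is a component by itself. As in [7], the parameter is
$$t:=\ell-n+x .$$

The ETH [8] implies that Vertex Cover on graphs with $N$ vertices and $M$ edges cannot be solved in $2^{o(N+M)}$ time [2, Chapter 14].

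**Basic Observations.** In a solution, each community lies within one component. Hence a solution has at most $x$ components and at most $\ell$ edges, which gives the following.

**Observation 2.1.** *Every solution has feedback edge number at most $t$.*

In particular, we may reject instances with $t<0$.

The second fact is needed only in Section 3. To *split* a vertex $v$, replace it by a path $(v',w,v'')$ and attach each former edge of $v$ to one of $v'$ and $v''$.

**Observation 2.2.** *A split increases the minimum size of a vertex cover by exactly one.*

*Proof.* Given a cover of the old graph, replace $v$ by $v'$ and $v''$ if it contains $v$, and add $w$ otherwise. Conversely, consider a cover of the new graph. If it contains at least two of $v',w,v''$, replace them by $v$. Otherwise it contains only $w$ among them. It then contains all former neighbors of $v$, and we drop $w$. ∎

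Subdividing an edge twice is a special case of a split (see Poljak [14]). Moreover, a vertex of degree $d\ge4$ can be split into vertices of degrees $3$, $2$, and $d-1$, so $O(M)$ splits make the maximum degree at most three. This recovers the known fact [9] that, under the ETH, Vertex Cover has no $2^{o(N)}$-time algorithm on $N$-vertex graphs of maximum degree at most three.

## 3 An ETH-Bound for Communities of Size Three

A graph on at most three vertices is connected exactly if it has a spanning star. One reduction therefore suffices for both problems.

**Theorem 3.1.** *Vertex Cover on $N$-vertex graphs of maximum degree at most three reduces in polynomial time to Unweighted Stars NWS and to Unweighted Connectivity NWS, such that $G$ is a clique, all communities have size at most three, and $n^2+c=O(N)$. Hence, under the ETH, neither problem can be solved in $2^{o(n^2+c)}\cdot\mathrm{poly}(n+c)$ time on such instances.*

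*Proof.* Let $(R,k)$ be the Vertex Cover instance and let $s:=\lceil\sqrt N\rceil$. Take a table with $s$ rows and $7s$ columns. A *cell* is a pair $\{i,a\}$ consisting of a row $i$ and a column $a$.

**Placing the Graph:** Put the vertices of $R$ into distinct cells of the first $s$ columns, and call the other $6s$ columns *spare*. Process, one after another, the edges $\{u,v\}$ of $R$ whose endpoints lie in different rows, say $u$ in row $i$ and $v$ in row $j$. Pick a spare column $a$ in which the cells $\{i,a\}$ and $\{j,a\}$ are both empty. Subdivide the edge twice, putting the new neighbor of $u$ into $\{i,a\}$ and the new neighbor of $v$ into $\{j,a\}$.

Such a column exists. At most $3s$ edges of $R$ have an endpoint in a given row, and each of them fills at most one spare cell of that row. So when $\{u,v\}$ is processed, each of the rows $i$ and $j$ blocks fewer than $3s$ spare columns.

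Let $R'$ be the resulting graph, and let $k'$ be $k$ plus the number of subdivided edges. By Observation 2.2, $(R',k')$ is equivalent to $(R,k)$. We identify the vertices of $R'$ with their cells. Adjacent vertices of $R'$ share a row or a column.

**The Communities:** Let $G$ be the clique whose vertices are the rows and the columns, so that each cell is an edge of $G$. Make every pair of rows and every pair of columns a community. These $f:=\binom s2+\binom{7s}2$ pairs are edges of every solution, and we call them *fixed*. For any two adjacent vertices $e,e'$ of $R'$, add the community $e\cup e'$, which has size three. Set $\ell:=f+k'$. Then $n=8s$ and $c\le f+3|E(R)|=O(N)$.

**Correctness:** The three edges of $G$ within a community $e\cup e'$ are $e$, $e'$, and one fixed edge. Given the fixed edges, this community is therefore connected exactly if $e$ or $e'$ is chosen. Hence the solutions are precisely the graphs consisting of all fixed edges and a set of at most $k'$ cells that contains a vertex cover of $R'$. ∎

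## 4 Parameterization by the Feedback Edge Number of a Solution

In this section, solutions refer to Stars NWS. Our goal is the following theorem.

**Theorem 4.1.** *Stars NWS can be solved in $m^{2t}\cdot\mathrm{poly}(|I|)$ time.*

Choosing centers is difficult because an edge shared by several stars is paid for only once. We show that this sharing is under control once the edges on the triangles and 4-cycles of a solution are known. Afterwards, we bound the number of possibilities for these edges.

**Algorithm-specific notation.** A cycle is *short* if it has length three or four. For a graph $H$, let $\mathrm{short}(H)$ be the set of edges that lie on a short cycle of $H$. For an edge set $L$, a set $Q\subseteq V$ is *$L$-dominated* if there is a vertex $v\in V$ with $\{v,u\}\in L$ for all $u\in Q\setminus\{v\}$. Every set of size at most one is $L$-dominated.

**Theorem 4.2.** *There is a polynomial-time algorithm that, given an instance $I$ and a set $L\subseteq E$, returns a solution or fails. It does not fail if $I$ has a solution $H$ with $\mathrm{short}(H)=L$.*

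The only structural fact we need is the next lemma. Its last part is the counterpart of the grouping lemma in [7].

**Lemma 4.3.** *Let $H$ be a solution and let $L=\mathrm{short}(H)$. Let $C$ and $D$ be communities with centers $p$ and $q$ in $H$, respectively, and let $Q=C\cap D$.*

1. *If $Q$ is $L$-dominated, then every edge of $H[Q]$ is in $L$.*
2. *If $Q$ is not $L$-dominated and $|Q|=2$, then $Q\in E(H)$.*
3. *If $Q$ is not $L$-dominated and $|Q|\ge3$, then $p=q$.*

*Proof.* For part 1, let $v$ dominate $Q$. An edge of $H[Q]$ that contains $v$ is in $L$ by definition. Any other edge of $H[Q]$ forms a triangle with $v$ in $H$, so it is in $L$ as well.

Now let $Q$ not be $L$-dominated, so $|Q|\ge 2$. We claim that $p=q$ or $Q=\{p,q\}$. If neither holds, then $W:=Q\setminus\{p,q\}$ is nonempty, and each vertex of $W$ is adjacent in $H$ to both $p$ and $q$.

- If $p$ or $q$ is in $Q$, then $\{p,q\}\in E(H)$. Hence $(p,q,w)$ is a triangle for every $w\in W$.
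- Otherwise $W=Q$. Hence every $w\in W$ lies on a cycle $(p,w,q,w')$ with $w'\in W\setminus\{w\}$.

In both cases, $\{p,u\}\in L$ for all $u\in Q\setminus\{p\}$. So $Q$ is $L$-dominated, a contradiction.

The claim gives part 3 at once. It also gives $p\in Q$, and $p$ is adjacent in $H$ to the rest of $Q$. This proves part 2. ∎

Part 2 tells us which edges to pay for in advance, and part 3 tells us which communities to group.

> **Algorithm 1.** *Input:* an instance $I$ and a set $L\subseteq E$.
>
> 1. Let $F$ consist of $L$ and all intersections $C\cap D$ of two communities that have size two and are not $L$-dominated. Fail if $F\not\subseteq E$.
> 2. Link two communities if their intersection has size at least three and is not $L$-dominated. Let the *groups* $\mathcal K_1,\dots,\mathcal K_r$ be the connected components of the resulting graph on $\mathcal C$.
> 3. For each group $\mathcal K_i$, let $Z_i$ be the set of vertices that are a center in $G$ of every community of $\mathcal K_i$. For $v\in Z_i$, let
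> $$S_i(v):=\bigl\{\{v,u\} : u\in C\setminus\{v\},\ C\in\mathcal K_i\bigr\}\setminus F .$$
> 4. Find $v_1\in Z_1,\dots,v_r\in Z_r$ with
> $$|F|+\sum_{i=1}^r|S_i(v_i)|\le \ell\qquad\text{and}\qquad \omega(F)+\sum_{i=1}^r\omega(S_i(v_i))\le b. \tag{$*$}$$
> Return the graph with vertex set $V$ and edge set $F\cup S_1(v_1)\cup\dots\cup S_r(v_r)$, or fail if there is no such choice.

*Proof of Theorem 4.2.* We show that Algorithm 1 has the required properties.

**Every output is a solution:** A returned graph is a subgraph of $G$ in which $v_i$ is a center of each community of $\mathcal K_i$. Its number of edges and its weight are at most the respective left-hand sides in $(*)$.

**The right set $L$ succeeds:** Let $H$ be a solution with $\mathrm{short}(H)=L$, and fix one center in $H$ for each community. By Lemma 4.3(2), we have $F\subseteq E(H)$, so Step 1 does not fail. By Lemma 4.3(3), all communities of a group $\mathcal K_i$ have the same fixed center $v_i$. Thus $v_i\in Z_i$ and $S_i(v_i)\subseteq E(H)\setminus F$.

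Suppose that an edge $e$ lies in both $S_i(v_i)$ and $S_j(v_j)$ for some $i\ne j$. Then $e\subseteq C\cap D$ for some $C\in\mathcal K_i$ and $D\in\mathcal K_j$. If $C\cap D$ is $L$-dominated, then $e\in L\subseteq F$ by Lemma 4.3(1). If it is not, then it has size two, because $C$ and $D$ are not linked, and so $e=C\cap D\in F$. Both cases contradict $e\notin F$.

Hence $F,S_1(v_1),\dots,S_r(v_r)$ are pairwise disjoint subsets of $E(H)$. Since $H$ respects both budgets, $(*)$ holds, and Step 4 does not fail.

**Running Time:** Steps 1–3 take polynomial time. Step 4 is a multiple-choice knapsack problem with capacity $\ell\le m$, which we solve by the standard table [10]. For $0\le i\le r$ and $0\le j\le\ell$, let $T[i,j]$ be the minimum of $\omega(F)+\sum_{h\le i}\omega(S_h(v_h))$ over all choices $v_1\in Z_1,\dots,v_i\in Z_i$ with $|F|+\sum_{h\le i}|S_h(v_h)|\le j$. Then $T[0,j]=\omega(F)$ for $j\ge|F|$, $T[0,j]=\infty$ for $j<|F|$, and
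$$T[i,j]=\min_{v\in Z_i}\Bigl(T\bigl[i-1,\,j-|S_i(v)|\bigr]+\omega(S_i(v))\Bigr).$$
Here empty minima and entries with a negative index are $\infty$. The table is filled with $O(cmn)$ additions and comparisons. A choice satisfying $(*)$ exists exactly if $T[r,\ell]\le b$, and it is found by tracing back. ∎

**Finding the edge set $L$.** It remains to list few candidates for $\mathrm{short}(H)$. We enumerate whole cycles instead of single edges, which accounts for the smaller exponent.

**Lemma 4.4.** *For every solution $H$, the set $\mathrm{short}(H)$ is the union of the edge sets of at most $t$ short cycles.*

*Proof.* Take an inclusion-minimal family of short cycles of $H$ that covers $\mathrm{short}(H)$. Each member has an edge that lies in no other member. Delete one such edge from each member. The endpoints of a deleted edge are still joined by the rest of its cycle, so the components of $H$ do not change. By Observation 2.1, the family has at most $t$ members. ∎

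*Proof of Theorem 4.1.* List the short cycles of $G$. For every family of at most $t$ of them, including the empty family, run Algorithm 1 with the union of their edge sets as $L$. Accept if some run returns a solution. This is correct by Theorem 4.2 and Lemma 4.4.

For the running time, we count pairs of edges. Each triangle contains a pair of intersecting edges, and such a pair lies in at most one triangle. Each 4-cycle contains two pairs of disjoint edges, and such a pair lies in at most two 4-cycles. So $G$ has at most $\binom m2$ short cycles, and the number of runs is at most $\bigl(\binom m2+1\bigr)^t\le m^{2t}$. ∎

## 5 Conclusion

Herrendorf et al. [7] ask whether Stars NWS is fixed-parameter tractable with respect to $t$, and we leave this open. The parameter enters our proof only through the enumeration of $L$. It would thus suffice to compute, in FPT time, a list of edge sets that contains $\mathrm{short}(H)$ for some solution $H$ whenever a solution exists.

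The community size in Theorem 3.1 cannot be lowered further, since instances whose communities have size at most two are solvable in polynomial time. The reduction also applies unchanged to every property $\Pi$ that agrees with connectivity on graphs with at most three vertices, such as having diameter at most $d$ for a fixed $d\ge2$.
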